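\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hd}{\mathrm{H}_\delta}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf A short proof of comparison for fully nonlinear degenerate
parabolic path-dependent PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the comparison theorem of Ren, Touzi \& Zhang
\cite{RTZ} for viscosity solutions of degenerate fully nonlinear
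path-dependent PDEs. An explicit supermartingale with compact sublevel sets
makes the relevant suprema attained. We then double the variables on finitely
many iterated time integrals of the path, and apply the finite-dimensional
Crandall--Ishii lemma. No optimal stopping, time discretization or variational
principle is needed. The argument does not use the $\mathbb{L}^p$-type
continuity assumed in \cite{RTZ}, and covers sub- and supersolutions which are
only semicontinuous for the uniform distance.
\end{abstract}

\section{Introduction}

Our subject is the comparison principle for the path-dependent equation
\begin{equation}\label{PPDE}
-\partial_t u(t,\omega)
-G\big(t,\omega,u(t,\omega),\partial_\omega u(t,\omega),
\partial^2_{\omega\omega}u(t,\omega)\big)=0
\quad\mbox{on}\quad [0,T)\times\Omega .
\end{equation}
The variable $\omega$ runs over the space $\Omega$ of continuous $\R^d$-valued
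paths with $\omega_0=0$, and the derivatives are those of Dupire
\cite{Dupire}. The function $G$ is non-decreasing in its last argument, and
may be degenerate. Dynamic programming leads to \eqref{PPDE} in control
problems and games whose data depend on the history of the state.

We work with the viscosity solutions of Ekren, Keller, Touzi \& Zhang
\cite{EKTZ} and Ekren, Touzi \& Zhang \cite{ETZ1}, whose test functions are
tangent in mean under a family $\cP_L$ of semimartingale laws. Comparison was
obtained in \cite{ETZ2} under a nondegeneracy condition. Ren, Touzi \& Zhang
\cite{RTZ} removed this condition, for semi-solutions and nonlinearities which
are uniformly continuous for a distance $d_p$ of $\mathbb{L}^p$ type. Their
proof regularizes the semi-solutions by a sup-convolution over paths and time
changes. Optimal stopping under nonlinear expectation \cite{ETZos} turns the
regularized functions into semi-solutions of finite-dimensional equations,
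which are then compared by induction along a fine time grid.

Later work changed the notion of solution. Ren \& Rosestolato \cite{RR}
randomized the stopping time in the definition, reached semicontinuous
semi-solutions under additional assumptions, and related \eqref{PPDE} to
equations in Hilbert spaces. With pointwise tangent test functions, comparison
under the uniform distance was proved by Zhou \cite{Zhou} for Bellman
equations (see also \cite{CGRR}), and by Tang \& Zhou \cite{TZ} for general
nonlinearities. The method of \cite{Zhou,TZ} combines a smooth gauge function
on the path space, the Borwein--Preiss principle, and a path-dependent version
of the Crandall--Ishii lemma. It allows for path-dependent diffusion
coefficients, which are outside the scope of both \cite{RTZ} and this paper.

Our contribution is a proof of the theorem of \cite{RTZ} which needs none of
these tools. Its only non-elementary inputs are It\^o's formula and the
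Crandall--Ishii lemma in Euclidean space, the latter being also used in
\cite{RTZ}. It rests on two observations.

\smallskip
\noindent -- There is an explicit function $\Psi\ge0$ which has compact
sublevel sets and is a supermartingale under every $\PP\in\cP_L$. Subtracting
$\Psi$ from a subsolution produces maximum points. Since tangency is only
required in mean, this creates no error term in the equation.

\smallskip
\noindent -- The time, the current position and the first $n$ iterated time
integrals of the path follow a closed linear system, whose drift is
$1$-Lipschitz for every $n$. As $n\to\infty$, these coordinates separate
paths. The usual doubling of variables can therefore be run on them, with the
dimension and the penalization parameter sent to infinity together.

\smallskip
Several ingredients have precedents. The plan of extracting finite-dimensional
semi-solutions from path-dependent ones is that of \cite{RTZ}. Maximizing over
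the fibres of a finite-dimensional projection goes back to Lions \cite{Lions},
and is used on the path space in \cite{Zhou}. Lyapunov functions with compact
sublevel sets are a standard device in comparison proofs, see Feng \& Kurtz
\cite{FK} and Kraaij \& Mah\'e \cite{KM}; ours is modelled on the proof of
Kolmogorov's continuity criterion. Compact sets of paths enter the definition
of solution in Lukoyanov \cite{Luk} and Gomoyunov \cite{Gom} for first order
equations, and in Tang \& Zhang \cite{TangZhang} for second order ones.
Finally, doubling the variables on a family of moments preserved by the
dynamics appears in Burzoni, Ignazio, Reppen \& Soner \cite{BIRS}, for
equations on spaces of measures.

Sections \ref{sec:not} and \ref{sec:prel} fix the notations and the
definitions, and Section \ref{sec:main} states the theorem. Section
\ref{sec:pen} constructs $\Psi$ and the finite-dimensional semi-solutions.
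They are compared in Section \ref{sec:comp}.

\section{Notations}\label{sec:not}

Fix $T>0$, and set $\Omega:=\{\omega\in C([0,T];\R^d):\omega_0=0\}$ and
$\Theta:=[0,T]\times\Omega$. Points of $\Theta$ are written
$\theta=(t,\omega)$, $\theta'=(t',\omega')$, and so on, and $\Sd$ is the space
of symmetric $d\times d$ matrices. Let $B$ be the canonical process on
$\Omega$. Given a stopping time $\mathrm{H}$ of its filtration,
$\cT_{\mathrm{H}}$ is the set of stopping times $\tau\le\mathrm{H}$. For a
function $f$ on $\Theta$ and $s\in[0,T-t]$, we put
\[
f^\theta(s,\omega'):=f(t+s,\omega\otimes_t\omega'),
\quad\mbox{where}\quad
(\omega\otimes_t\omega')_r:=\omega_{t\wedge r}+\omega'_{(r-t)^+}.
\]

Fix $L>0$. A probability $\PP$ on $\Omega$ belongs to $\cP_L$ if, on an
extension of the canonical space,
\[
dB_s=\mu_s\,ds+dM_s,\qquad d\langle M\rangle_s=a_s\,ds,
\]
where $M$ is a continuous martingale, and $\mu$ and $\sqrt a$ are bounded by
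$L$. We only use that, for a constant $\Lambda>0$ depending on $L$ and $d$,
\begin{equation}\label{Lambda}
|\mu|\le\Lambda\quad\mbox{and}\quad \tr a\le\Lambda .
\end{equation}

For $1\le p<\infty$, let
$\|\omega\|_p^p:=|\omega_T|^p+\int_0^T|\omega_s|^pds$, and let
$\|\cdot\|_\infty$ be the uniform norm. The pseudo-distances
\[
d_p(\theta,\theta'):=|t-t'|+\|\omega_{t\wedge\cdot}-\omega'_{t'\wedge\cdot}\|_p,
\qquad 1\le p\le\infty,
\]
satisfy $d_p\le(1+T)\,d_\infty$. Unless stated otherwise, topological terms on
$\Theta$ refer to $d_\infty$. A semicontinuous function is Borel, and takes
the same value at two points at distance zero. We identify such points.

\section{Preliminaries}\label{sec:prel}

Let $E$ be a Euclidean space and $U:E\to\R$. As in \cite{CIL}, $J^{2,+}U(x)$
is the set of pairs $(q,X)$, with $q\in E$ and $X$ symmetric, such that
\[
U(x+h)\le U(x)+q\cdot h+\tfrac12h^{\rm T}Xh+o(|h|^2)\quad\mbox{as }h\to0 .
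\]
We write $(q,X)\in\bar J^{2,+}U(x)$ if there are $(q_k,X_k)\in J^{2,+}U(x_k)$
with $(x_k,U(x_k),q_k,X_k)\to(x,U(x),q,X)$, and we set
$\bar J^{2,-}U:=-\bar J^{2,+}(-U)$. We shall use the following case of
\cite[Theorem 3.2]{CIL}, applied to the functions $U-\chi$ and $-V$.

\begin{lem}[Crandall--Ishii]\label{lem:CI}
Let $U,-V:E\to\R$ be upper semicontinuous, $\chi\in C^2(E)$ and $k>0$. Suppose
that $U(x)-\chi(x)-V(x')-\frac k2|x-x'|^2$ is maximal at $(\hat x,\hat x')$,
and set $q:=k(\hat x-\hat x')$. Then there are symmetric matrices $X\le Y$
with
\[
\big(q+D\chi(\hat x),\,X+D^2\chi(\hat x)\big)\in\bar J^{2,+}U(\hat x)
\quad\mbox{and}\quad
(q,Y)\in\bar J^{2,-}V(\hat x').
\]
\end{lem}

We turn to the path-dependent jets of \cite{RTZ}. For
$(\alpha,\beta,\gamma)\in\R\times\R^d\times\Sd$ and $\delta>0$, let
\[
\phi^{\alpha,\beta,\gamma}(s,\omega):=\alpha s+\beta\cdot\omega_s
+\tfrac12\omega_s^{\rm T}\gamma\omega_s,
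\qquad
\Hd:=\delta\wedge\inf\{s\ge0:|B_s|\ge\delta\}.
\]
For $t<T$, the set $\underline\cJ_Lu(\theta)$ consists of the triples
$(\alpha,\beta,\gamma)$ such that
\begin{equation}\label{jet}
u(\theta)=\max_{\tau\in\cT_{\Hd}}\ \sup_{\PP\in\cP_L}
\E^\PP\big[(u^\theta-\phi^{\alpha,\beta,\gamma})(\tau,B)\big]
\quad\mbox{for some }\delta>0 .
\end{equation}
Replacing $\max\sup$ by $\min\inf$ defines
$\overline\cJ_Lu(\theta)=-\underline\cJ_L(-u)(\theta)$.

\begin{defn}
A function $u:\Theta\to\R$ is a $\cP_L$-viscosity subsolution (resp.\
supersolution) of \eqref{PPDE} if
\[
-\alpha-G(\theta,u(\theta),\beta,\gamma)\le0\quad(\mbox{resp. }\ge0)
\]
whenever $t<T$ and $(\alpha,\beta,\gamma)\in\underline\cJ_Lu(\theta)$ (resp.\
$\overline\cJ_Lu(\theta)$).
\end{defn}

\section{Main result}\label{sec:main}

\begin{assum}\label{ass}
The function $G:\Theta\times\R\times\R^d\times\Sd\to\R$ is continuous. There
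are a modulus of continuity $\rho$ and a constant $L_0\ge0$ such that, for all
values of the arguments:

\noindent{\rm (i)} $G(\theta,y,z,\gamma)\le G(\theta,y,z,\gamma')$ if
$\gamma\le\gamma'$;

\noindent{\rm (ii)} $|G(\theta,y,z,\gamma)-G(\theta',y,z,\gamma)|
\le\rho(d_\infty(\theta,\theta'))$;

\noindent{\rm (iii)} $G(\theta,y,z,\gamma)-G(\theta,y',z,\gamma)\le L_0(y-y')$
if $y\ge y'$.
\end{assum}

\begin{thm}\label{thm}
Let Assumption \ref{ass} hold. Let $u$ be a bounded upper semicontinuous
$\cP_L$-viscosity subsolution of \eqref{PPDE}, and $v$ a bounded lower
semicontinuous $\cP_L$-viscosity supersolution. If $u(T,\cdot)\le v(T,\cdot)$,
then $u\le v$ on $\Theta$.
\end{thm}

The proof occupies Sections \ref{sec:pen} and \ref{sec:comp}. No relation
between $L$ and $L_0$ is needed. The main theorem of \cite{RTZ} is the
following special case.

\begin{cor}
Let $p\ge1$. Suppose that $G$ is non-decreasing in $\gamma$, is
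$d_p$-uniformly continuous in $\theta$ uniformly in $(y,z,\gamma)$, and is
Lipschitz in $(y,z,\gamma)$ uniformly in $\theta$. Let $u$ and $v$ be bounded,
$d_p$-uniformly continuous $\cP_L$-viscosity sub- and supersolutions of
\eqref{PPDE}, respectively. If $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on
$\Theta$.
\end{cor}

\begin{proof}
Since $d_p\le(1+T)d_\infty$, the functions $u$ and $v$ are
$d_\infty$-continuous and $G$ satisfies Assumption \ref{ass}.
\end{proof}

\section{Penalization}\label{sec:pen}

\subsection{A supermartingale with compact sublevel sets}

\begin{lem}\label{lem:Psi}
Let $\theta_0=(t_0,\omega^0)\in\Theta$ with $t_0<T$, and let $\varepsilon>0$.
There is a lower semicontinuous function $\Psi:\Theta\to[0,\infty]$ such that:

\noindent{\rm (i)} $\Psi(\theta_0)\le\varepsilon$;

\noindent{\rm (ii)} $\{\Psi\le C\}$ is compact for every $C<\infty$;

\noindent{\rm (iii)} $\E^\PP[\Psi^\theta(\tau,B)]\le\Psi(\theta)$ whenever
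$\Psi(\theta)<\infty$, $\PP\in\cP_L$ and $\tau\in\cT_{T-t}$.
\end{lem}

\begin{proof}
Let $c:=4\Lambda$. To an interval $I=[r,r']\subset[0,T]$, of length $|I|$, we
attach the continuous functions
\[
\Delta_I(\theta):=\omega_{t\wedge r'}-\omega_{t\wedge r},
\qquad
\psi_I(\theta):=e^{-ct}\Big(|\Delta_I(\theta)|^2+c\,\big|I\cap[t,T]\big|\Big)^2 .
\]
Let $\cD_j$ be the subdivision of $[t_0,T]$ into $2^j$ closed intervals of
equal length. Consider the closed set
$\Theta_0:=\{\theta:t\ge t_0,\ \omega=\omega^0\mbox{ on }[0,t_0]\}$. For a
constant $\kappa>0$, define
\[
\Psi:=\kappa\sum_{j\ge0}2^{j/2}\sum_{I\in\cD_j}\psi_I\quad\mbox{on }\Theta_0,
\qquad
\Psi:=\infty\quad\mbox{outside }\Theta_0 .
\]
This function is lower semicontinuous, since the $\psi_I$ are continuous and
nonnegative.

\smallskip
(i) We have $\Psi(\theta_0)\le\kappa c^2T^2\sum_j2^{-j/2}$, which is at most
$\varepsilon$ for small $\kappa$.

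\smallskip
(ii) If $\Psi(\theta)\le C$, then $|\Delta_I(\theta)|\le C'2^{-j/8}$ for all
$j$ and $I\in\cD_j$, where $C':=(Ce^{cT}/\kappa)^{1/4}$. A subinterval of
$[t_0,T]$ with dyadic endpoints and length at most $2^{-i}(T-t_0)$ splits into
finitely many intervals of $\bigcup_{j\ge i}\cD_j$, with at most two from each
$\cD_j$. Hence, by continuity of $\omega$,
\[
|\omega_{t\wedge r'}-\omega_{t\wedge r}|\le2C'\sum_{j\ge i}2^{-j/8}
\quad\mbox{for } r,r'\in[t_0,T],\ |r'-r|\le2^{-i}(T-t_0).
\]
The stopped paths $\omega_{t\wedge\cdot}$, $\theta\in\{\Psi\le C\}$, all agree
on $[0,t_0]$, so they are equicontinuous on $[0,T]$. The closed set
$\{\Psi\le C\}$ is then compact by the Arzel\`a--Ascoli theorem.

\smallskip
(iii) If $\Psi(\theta)<\infty$, then $\theta$ and all its continuations belong
to $\Theta_0$. By monotone convergence, it suffices to prove the inequality
for each $\psi_I$. Write
\[
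\psi_I^\theta(s,B)=e^{-c(t+s)}R_s^2,\qquad
R_s:=|\xi_s|^2+c\,\big|I\cap[t+s,T]\big|,\qquad
\xi_s:=\Delta_I^\theta(s,B).
\]
While $t+s\notin I$, the process $R$ is constant, so $\psi_I^\theta$ is
non-increasing. While $t+s\in I$, we have $d\xi_s=dB_s$. By It\^o's formula,
the drift of $\psi_I^\theta$ is then $e^{-c(t+s)}$ times
\begin{align*}
&-cR^2+2R\,(2\xi\cdot\mu+\tr a-c)+4\,\xi^{\rm T}a\xi\\
&\qquad\le R\,\big(-cR+2\Lambda(1+R)+2\Lambda-2c+4\Lambda\big)
\;=\;-2\Lambda R^2\;\le\;0,
\end{align*}
where we used \eqref{Lambda}, $|\xi|^2\le R$ and $2|\xi|\le1+R$. Thus
$\psi_I^\theta(\cdot,B)$ is a nonnegative local supermartingale, and Fatou's
lemma gives $\E^\PP[\psi_I^\theta(\tau,B)]\le\psi_I(\theta)$.
\end{proof}

\subsection{A finite-dimensional projection}

Define $\pi^0(t,\omega):=\omega_t$ and, for $j\ge1$,
\[
\pi^j(t,\omega):=\int_0^t\pi^{j-1}(s,\omega)\,ds
=\int_0^t\frac{(t-s)^{j-1}}{(j-1)!}\,\omega_s\,ds .
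\]
For $n\ge1$, let $E_n:=\R\times(\R^d)^{n+1}$, with the Euclidean norm and with
points $x=(t,x^0,\dots,x^n)$. We consider the continuous map
\[
\Pi_n:\Theta\to E_n,\qquad
\Pi_n(\theta):=\big(t,\pi^0(\theta),\dots,\pi^n(\theta)\big).
\]
These maps separate points:
\begin{equation}\label{separate}
\Pi_n(\theta)=\Pi_n(\theta')\ \mbox{ for all }n
\quad\Longrightarrow\quad d_\infty(\theta,\theta')=0 .
\end{equation}
Indeed, in this case $t=t'$ and $\omega-\omega'$ is orthogonal to all
polynomials on $[0,t]$, so it vanishes there by the Weierstrass theorem.

Let $\iota:\R^d\to E_n$ be the inclusion of the coordinate $x^0$. For a vector
$q$ and a symmetric matrix $X$ on $E_n$, we write $q^0:=\iota^{\rm T}q\in\R^d$
and $X^0:=\iota^{\rm T}X\iota\in\Sd$. The vector field
\begin{equation}\label{b}
b(x):=(1,0,x^0,\dots,x^{n-1})
\quad\mbox{satisfies}\quad |b(x)-b(x')|\le|x-x'| .
\end{equation}
By the definition of the $\pi^j$, we have along every path
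\begin{equation}\label{dyn}
\Pi_n^\theta(s,B)=\Pi_n(\theta)+\iota B_s
+\int_0^sb\big(\Pi_n^\theta(r,B)\big)\,dr,\qquad s\le T-t .
\end{equation}

\subsection{Viscosity property of the projected semi-solutions}

Let $u,v$ be as in Theorem \ref{thm}, let $\Psi$ be given by Lemma
\ref{lem:Psi}, and set $K:=\|u\|_\infty\vee\|v\|_\infty$. With
$\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$, define two functions from
$E_n$ to $[-K,K]$ by
\[
u^n(x):=(-K)\vee\sup_{\Pi_n(\theta)=x}(u-\Psi)(\theta),
\qquad
v^n(x):=K\wedge\inf_{\Pi_n(\theta)=x}(v+\Psi)(\theta).
\]
The function $u-\Psi$ is upper semicontinuous with compact superlevel sets.
So if $u^n(x)>-K$, the supremum is attained, at a point of the compact set
$\{\Psi\le2K\}$. It follows that, for $\ell>-K$, the set
$\{u^n\ge\ell\}=\Pi_n(\{u-\Psi\ge\ell\})$ is compact. Hence $u^n$ is upper
semicontinuous. The symmetric statements hold for $v^n$.

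\begin{prop}\label{prop}
{\rm (i)} Let $u^n(x)>-K$ and $(q,X)\in\bar J^{2,+}u^n(x)$. Then there is
$\theta\in\Theta$ such that $\Pi_n(\theta)=x$, $(u-\Psi)(\theta)=u^n(x)$ and,
if $t<T$,
\begin{equation}\label{sub}
-q\cdot b(x)-G\big(\theta,u(\theta),q^0,X^0\big)\le0 .
\end{equation}
{\rm (ii)} Let $v^n(x)<K$ and $(q,Y)\in\bar J^{2,-}v^n(x)$. Then there is
$\theta\in\Theta$ such that $\Pi_n(\theta)=x$, $(v+\Psi)(\theta)=v^n(x)$ and,
if $t<T$,
\[
-q\cdot b(x)-G\big(\theta,v(\theta),q^0,Y^0\big)\ge0 .
\]
\end{prop}

\begin{proof}
Only the continuity of $G$ will be used. Thus (ii) follows from (i) applied to
$-v$, which is a subsolution for the nonlinearity $-G(\theta,-y,-z,-\gamma)$.
In (i), we may assume that the time coordinate $t$ of $x$ is less than $T$,
since otherwise any maximizer in the definition of $u^n(x)$ will do.

\smallskip
{\bf 1.} Suppose first that $(q,X)\in J^{2,+}u^n(x)$, and let $\theta$ be a
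maximizer in the definition of $u^n(x)$. Let $\delta<T-t$ and $s\le\Hd$, so
that $s\le\delta$ and $|B_r|\le\delta$ for $r\le s$. The points
$(t+r,\omega\otimes_tB)$, $r\le s$, are within distance $2\delta$ of $\theta$.
By \eqref{dyn} and the continuity of $\Pi_n$,
\[
h_s:=\Pi_n^\theta(s,B)-x=\iota B_s+s\,\big(b(x)+o(1)\big).
\]
Here and below, $o(1)\to0$ as $\delta\to0$, uniformly in the path and in
$s\le\Hd$. Inserting $h_s$ in the definition of $J^{2,+}u^n(x)$, and noting
that $s|B_s|+s^2\le2\delta s$, we get
\[
u^n(x+h_s)\le u^n(x)+s\,q\cdot b(x)+q^0\cdot B_s+\tfrac12B_s^{\rm T}X^0B_s
+o(1)\big(s+|B_s|^2\big).
\]
The left-hand side is at least $(u-\Psi)^\theta(s,B)$, and
$u^n(x)=(u-\Psi)(\theta)$. Fix $\eta>0$, and set
$(\alpha,\beta,\gamma):=(q\cdot b(x)+\eta,\ q^0,\ X^0+\eta\,\mathrm{Id})$. For
$\delta$ small enough, we have shown that along every path
\[
(u^\theta-\phi^{\alpha,\beta,\gamma})(s,B)
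\le u(\theta)+\Psi^\theta(s,B)-\Psi(\theta),\qquad s\le\Hd .
\]
By Lemma \ref{lem:Psi}\,(iii),
$\E^\PP[(u^\theta-\phi^{\alpha,\beta,\gamma})(\tau,B)]\le u(\theta)$ for all
$\PP\in\cP_L$ and $\tau\in\cT_{\Hd}$, with equality for $\tau=0$. This is
\eqref{jet}. Hence $-\alpha-G(\theta,u(\theta),\beta,\gamma)\le0$, and
\eqref{sub} follows as $\eta\to0$.

\smallskip
{\bf 2.} In general, take $(q_k,X_k)\in J^{2,+}u^n(x_k)$ with
$(x_k,u^n(x_k),q_k,X_k)\to(x,u^n(x),q,X)$. For large $k$, Step 1 applies at
$x_k$, and gives a maximizer $\theta_k\in\{\Psi\le2K\}$ which satisfies
\eqref{sub} with $(x_k,q_k,X_k)$. Along a subsequence, $\theta_k$ converges to
some $\theta\in\{\Psi\le 2K\}$, and $\Pi_n(\theta)=x$. Since
$u(\theta_k)=u^n(x_k)+\Psi(\theta_k)$, the semicontinuity of $\Psi$ and $u$
gives
\[
u^n(x)+\Psi(\theta)\le\liminf_ku(\theta_k)\le\limsup_ku(\theta_k)
\le u(\theta)\le u^n(x)+\Psi(\theta).
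\]
So $(u-\Psi)(\theta)=u^n(x)$ and $u(\theta_k)\to u(\theta)$, and \eqref{sub}
passes to the limit.
\end{proof}

\section{Comparison result}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\lambda:=2L_0+1$, and suppose for contradiction that
$m:=\sup_{\theta\in\Theta}e^{\lambda t}(u-v)(\theta)>0$. Set
$\chi(t):=\frac m2e^{-\lambda t}$ for $t\in\R$. Then
\begin{equation}\label{chi}
(u-v)(\theta)\le2\chi(t)\quad\mbox{for all }\theta\in\Theta,
\end{equation}
and there is a point $\theta_0$ with
$3\varepsilon:=(u-v)(\theta_0)-\chi(t_0)>0$. The terminal condition forces
$t_0<T$. Let $\Psi$ be given by Lemma \ref{lem:Psi} for this $\theta_0$ and
this $\varepsilon$, and let $u^n,v^n$ be the corresponding projections.

\smallskip
{\bf 1.} We double the variables. With $t$ the time coordinate of $x$, let
\[
m_n:=\sup_{x,x'\in E_n}\Big\{u^n(x)-\chi(t)-v^n(x')-2^n|x-x'|^2\Big\}.
\]
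By the definition of $u^n$ and $v^n$, we have for all
$\theta,\theta'\in\Theta$
\begin{equation}\label{mn}
m_n\ge(u-\Psi)(\theta)-\chi(t)-(v+\Psi)(\theta')
-2^n|\Pi_n(\theta)-\Pi_n(\theta')|^2 .
\end{equation}
The choice $\theta=\theta'=\theta_0$ shows that $m_n\ge\varepsilon$. The
expression in braces is upper semicontinuous. It is negative unless
$u^n(x)>-K$ and $v^n(x')<K$, in which case $x$ and $x'$ lie in the compact set
$\Pi_n(\{\Psi\le2K\})$. So $m_n$ is attained at some $(x_n,x_n')$, with
$u^n(x_n)>-K$ and $v^n(x_n')<K$.

Apply Lemma \ref{lem:CI} with $k=2^{n+1}$, and then Proposition \ref{prop}.
Since $\chi$ depends on time only, we have $D\chi\cdot b=-\lambda\chi$,
$(D\chi)^0=0$ and $(D^2\chi)^0=0$. With $q_n:=2^{n+1}(x_n-x_n')$, we obtain
matrices $X_n\le Y_n$, and points $\theta_n,\theta_n'\in\{\Psi\le2K\}$ with
$\Pi_n(\theta_n)=x_n$ and $\Pi_n(\theta_n')=x_n'$. These points achieve
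equality in \eqref{mn} and, provided $t_n,t_n'<T$,
\begin{equation}\label{two}
\begin{aligned}
\lambda\chi(t_n)-q_n\cdot b(x_n)
&\le G\big(\theta_n,u(\theta_n),q_n^0,X_n^0\big),\\
-q_n\cdot b(x_n')
&\ge G\big(\theta_n',v(\theta_n'),q_n^0,Y_n^0\big).
\end{aligned}
\end{equation}

{\bf 2.} We show that the two points merge before time $T$. For $j\le n$, the
map $\Pi_j$ is obtained from $\Pi_n$ by dropping coordinates, so
\begin{equation}\label{drop}
|\Pi_j(\theta_n)-\Pi_j(\theta_n')|\le|x_n-x_n'| .
\end{equation}
Writing \eqref{mn} for $n-1$ at $(\theta_n,\theta_n')$, we find
$m_{n-1}\ge m_n+2^{n-1}|x_n-x_n'|^2$. The sequence $(m_n)$ is therefore
non-increasing. As it is bounded below,
\begin{equation}\label{small}
2^n|x_n-x_n'|^2\longrightarrow0 .
\end{equation}
By compactness, $\theta_n$ and $\theta_n'$ converge along a subsequence, to
which we restrict ourselves from now on. By \eqref{drop}, \eqref{small} and
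\eqref{separate}, they have the same limit $\bar\theta=(\bar t,\bar\omega)$.
Equality in \eqref{mn} gives $u(\theta_n)-v(\theta_n')\ge m_n\ge\varepsilon$.
Then, by semicontinuity and \eqref{chi},
\begin{equation}\label{lim}
\varepsilon\le\limsup_n\big(u(\theta_n)-v(\theta_n')\big)
\le(u-v)(\bar\theta)\le2\chi(\bar t).
\end{equation}
In particular $\bar t<T$, and \eqref{two} holds for large $n$.

\smallskip
{\bf 3.} Subtract the two inequalities in \eqref{two}. Since $X_n^0\le Y_n^0$
and $u(\theta_n)\ge v(\theta_n')$, Assumption \ref{ass} and \eqref{b} yield
\[
\lambda\chi(t_n)\le2^{n+1}|x_n-x_n'|^2
+\rho\big(d_\infty(\theta_n,\theta_n')\big)
+L_0\big(u(\theta_n)-v(\theta_n')\big).
\]
By \eqref{small} and \eqref{lim}, we get in the limit
$\lambda\chi(\bar t)\le2L_0\chi(\bar t)$. This is impossible, since $\chi>0$
and $\lambda>2L_0$.
\end{proof}

\end{document}
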